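\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Components of Schubert intersections]{Irreducible Components of Schubert Intersections in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

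\begin{abstract}
We count the irreducible components of an intersection of Schubert varieties in general position in a Grassmannian, whatever its dimension. The answer is a single Littlewood-Richardson number, read off from the kernel and cokernel of a general tangent vector. The same formula counts the components of every quiver Grassmannian of a general representation of an acyclic quiver. It gives a numerical criterion for irreducibility, and a randomized polynomial time test.
\end{abstract}

\maketitle

\section{Introduction}
In 1974, S.~Kleiman \cite{Kl74} showed that Schubert varieties in general position meet in the expected dimension. When that dimension is zero and the ambient space is a Grassmannian, the Littlewood-Richardson rule counts the points of the intersection. In positive dimension, the corresponding problem is to count its irreducible components. For two Schubert varieties there is at most one, by a theorem of R.~Richardson \cite{Ri92}. For three or more, the local geometry was described by S.~Billey--I.~Coskun \cite{BiCo12}, and sufficient conditions for connectedness follow from work of O.~Debarre \cite{De96}. As far as we know, there has been neither a formula for the number of components nor a necessary and sufficient condition for irreducibility. The cohomology class of the intersection does not decide the matter (see Examples~\ref{ex:lines} and~\ref{ex:conic}).

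This paper solves the problem for all complex Grassmannians and any number of Schubert varieties. We show that one tangent vector determines the number of components.

Index the Schubert varieties of $\Gr(r,n)$ by words $u\in\{0,1\}^n$ with $r$ ones. For a complete flag $E_\bullet$ in $\C^n$, the \emph{Schubert cell} is
\[X_u^\circ(E_\bullet)=\{U : \dim (U\cap E_j)=u_1+\dots+u_j \text{ for all } j\}.\]
Its closure $X_u(E_\bullet)$ has class $\sigma_u$ and codimension $|u|$, the number of pairs $j<k$ with $u_j=1$ and $u_k=0$. Fix words $u^1,\dots,u^s$ and general flags $E^1_\bullet,\dots,E^s_\bullet$, and suppose that
\[Z=X_{u^1}(E^1_\bullet)\cap\dots\cap X_{u^s}(E^s_\bullet)\]
is nonempty. Let $U$ be a general point of a component of $Z$, and let $\varphi\in\Hom(U,\C^n/U)$ be a general tangent vector to $Z$ at $U$. Write $m$ for the rank of $\varphi$. We extract a subword $\bar u^i$ from $u^i$ as follows. A one in place $j$ is kept if $E^i_j\cap\ker\varphi\neq E^i_{j-1}\cap\ker\varphi$. A zero in place $j$ is kept if $E^i_j$ and $E^i_{j-1}$ have different images in $\coker\varphi$. Exactly $m$ ones and $m$ zeros are deleted.

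\begin{theorem}\label{thm:schubert}
The words $\bar u^i$ depend only on $u^1,\dots,u^s$. They satisfy $\sum_i|\bar u^i|=(r-m)(n-r-m)$, and the number of irreducible components of $Z$ is
\[\int_{\Gr(r-m,\,n-2m)}\sigma_{\bar u^1}\cdots\sigma_{\bar u^s}.\]
\end{theorem}

\begin{corollary}
If $m\geq\min(r,n-r)-1$, then $Z$ is irreducible.
\end{corollary}
\begin{proof}
In this case $\Gr(r-m,n-2m)$ is a projective space or a point.
\end{proof}

We deduce Theorem~\ref{thm:schubert} from a statement about quivers. Fix a finite quiver without oriented cycles. From now on, the dimension of a complex representation means its dimension vector, and the rank of a homomorphism is the dimension of its image. Dimension vectors are compared vertex by vertex. The \emph{quiver Grassmannian} $\Gr_\beta(V)$ is the projective scheme of $\beta$-dimensional subrepresentations of $V$. Write $\beta\into\beta+\gamma$ if $\Gr_\beta(V)$ is nonempty for general $V$ of dimension $\beta+\gamma$. If it is also finite, write $\beta\perp\gamma$, and let $\beta\circ\gamma$ be its cardinality.

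\begin{theorem}\label{thm:main}
Suppose $\beta\into\beta+\gamma$, and let $V$ be a general representation of dimension $\beta+\gamma$. Let $\iota$ be the rank of a general homomorphism from a general representation of dimension $\beta$ to a general representation of dimension $\gamma$. Then $(\beta-\iota)\perp(\gamma-\iota)$, and $\Gr_\beta(V)$ has exactly
\[(\beta-\iota)\circ(\gamma-\iota)\]
irreducible components. Moreover, there are dimension vectors $\kappa,\omega$ such that $\Gr_\omega(V)$ is finite and
\[W\longmapsto\overline{\{U\in\Gr_\beta(V):\dim(U\cap W)=\kappa\}}\]
is a bijection from $\Gr_\omega(V)$ to the set of these components.
\end{theorem}

The kernel and cokernel of a general homomorphism were used by A.~Schofield \cite{Sc92} to decide when $\Gr_\beta(V)$ is nonempty. P.~Belkale \cite{Be06} used the kernel of a general tangent vector in the same way to prove Horn's conjecture. Our theorems show that these data also count components. Two cases of the count were already understood. When $\Gr_\beta(V)$ is finite, its cardinality is a dimension of semi-invariants, by Belkale \cite{Be04} for Grassmannians and H.~Derksen--A.~Schofield--J.~Weyman \cite{DeScWe07} for quivers. We use this result below. When $V$ is rigid, $\Gr_\beta(V)$ is irreducible \cite{CEFR21}. Our proof sorts pairs of points of $\Gr_\beta(V)$ by relative position, as F.~Sottile--J.~White \cite{SoWh15} did in their study of Galois groups of finite Schubert problems.

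Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:star}, we specialize to star-shaped quivers and obtain Theorem~\ref{thm:schubert}. Section~\ref{sec:irreducible} gives the two tests for irreducibility, followed by examples.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
We begin with standard material, for which we refer to \cite{Sc92}. Let $\Rep(\beta)$ be the affine space of representations on the spaces $\C^{\beta_x}$. For $M\in\Rep(\beta)$ and $N\in\Rep(\gamma)$, the linear map
\begin{align*}
d_{M,N}:\bigoplus_x\Hom(M_x,N_x)&\longrightarrow\bigoplus_{a:x\to y}\Hom(M_x,N_y),\\
\varphi&\longmapsto(\varphi_yM_a-N_a\varphi_x)_a
\end{align*}
has kernel $\Hom(M,N)$ and cokernel $\Ext(M,N)$. The minimal dimensions of these spaces are attained for general $(M,N)$, and are denoted $\hom(\beta,\gamma)$ and $\ext(\beta,\gamma)$. Their difference is the Euler form
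\[\eu\beta\gamma=\sum_x\beta_x\gamma_x-\sum_{a:x\to y}\beta_x\gamma_y.\]

Put $\alpha=\beta+\gamma$. Let $Y(\beta,\gamma)$ be the variety of pairs $(V,U)$ with $V\in\Rep(\alpha)$ and $U\in\Gr_\beta(V)$. It is a vector bundle over a product of Grassmannians, and so is irreducible, of dimension $\dim\Rep(\alpha)+\eu\beta\gamma$. It is proper over $\Rep(\alpha)$. Hence if $\beta\into\alpha$, then \emph{every} $V\in\Rep(\alpha)$ has a subrepresentation of dimension $\beta$, and the relation $\into$ is transitive. By \cite[Section~3]{Sc92}, we have $\beta\into\alpha$ if and only if $\ext(\beta,\gamma)=0$. In that case, for general $V$, the scheme $\Gr_\beta(V)$ is smooth of pure dimension $\eu\beta\gamma$, with tangent space $\Hom(U,V/U)$ at $U$. Thus $\beta\perp\gamma$ exactly when $\hom(\beta,\gamma)=\ext(\beta,\gamma)=0$.

We will often use two facts about general points. First, for a dominant morphism of irreducible varieties, a general fiber is pure of the expected dimension, and it meets any given dense open subset of the source in a dense subset. Second, at a general point of $Y(\beta,\gamma)$ the pair $(U,V/U)$ is general. That is, it satisfies any given nonempty open condition on pairs that is invariant under isomorphism. Indeed, every pair arises from a direct sum.

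When $\eu\beta\gamma=0$, let $D_{\beta,\gamma}(M,N)=\det d_{M,N}$. The \emph{tensor rank} of a polynomial in $M$ and $N$ is the least number of products $f(M)g(N)$ that sum to it. This is also the rank of its table of values, with rows indexed by $M$ and columns by $N$. Multiplying by a polynomial of tensor rank one does not change the tensor rank. By unique factorization, every factor of a polynomial of tensor rank one has tensor rank one.

Suppose $\beta\perp\gamma$. The main results of \cite{DeScWe07} state that the polynomials $D_{\beta,\gamma}(M,\cdot)$ span the space of semi-invariants of weight $\eu\beta\cdot$ on $\Rep(\gamma)$, and that this space has dimension $\beta\circ\gamma$. Therefore
\begin{equation}\label{eq:dsw}
\beta\circ\gamma\ \text{ is the tensor rank of }\ D_{\beta,\gamma}.
\end{equation}

\begin{claim}\label{claim:det}
Suppose every representation of dimension $\beta$ has a filtration with successive quotients of dimensions $\beta_1,\dots,\beta_p$, and likewise for $\gamma$ and $\gamma_1,\dots,\gamma_q$. If all $\eu{\beta_i}{\gamma_j}$ vanish, then $D_{\beta,\gamma}$ has the same tensor rank as $\prod_{i,j}D_{\beta_i,\gamma_j}(M_i,N_j)$, viewed as a polynomial in $(M_1,\dots,M_p)$ and $(N_1,\dots,N_q)$.
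\end{claim}
\begin{proof}
A change of bases in $M$ or $N$ only rescales the corresponding row or column of the table of values. So we may restrict to block triangular $M$ and $N$, with diagonal blocks $M_i$ and $N_j$. Then $d_{M,N}$ is block triangular with diagonal blocks $d_{M_i,N_j}$.
\end{proof}

\begin{claim}\label{claim:pairs}
The variety of triples $(V,U,U')$ with $V\in\Rep(\alpha)$, $U\in\Gr_\beta(V)$, $U'\in\Gr_{\beta'}(V)$ and $\dim(U\cap U')=\kappa$ is either empty or irreducible of dimension
\[\dim\Rep(\alpha)+\eu\beta{\alpha-\beta}+\eu{\beta'}{\alpha-\beta'}-\eu\kappa\xi,\]
where $\xi=\alpha-\beta-\beta'+\kappa$.
\end{claim}
\begin{proof}
At a vertex $x$, the pairs $(U_x,U'_x)$ form one orbit, of codimension $\kappa_x\xi_x$ in a product of two Grassmannians. For an arrow $a:x\to y$, the map $V_a$ must be annihilated by $U_x\otimes U_y^\perp$ and by $U'_x\otimes (U'_y)^\perp$. These two spaces of linear conditions meet in $(U_x\cap U'_x)\otimes(U_y+U'_y)^\perp$, which has dimension $\kappa_x\xi_y$. So the triples form a vector bundle over a product of orbits, of the stated dimension.
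\end{proof}

For the rest of this section, assume $\beta\into\alpha$. For subrepresentations $K\subseteq M$ and $T\subseteq N$, the map $\Ext(M,N)\to\Ext(K,N/T)$ is onto, as one sees from the description of $\Ext$ as a cokernel. Since $\ext(\beta,\gamma)=0$, we get
\begin{equation}\label{eq:ineq}
\eu\kappa{\gamma-\tau}=\hom(\kappa,\gamma-\tau)\geq0\qquad\text{whenever }\kappa\into\beta\text{ and }\tau\into\gamma.
\end{equation}
We study the cases of equality. Call $(\kappa,\tau)$ a \emph{block} if $\kappa\into\beta$, $\tau\into\gamma$ and $\hom(\kappa,\gamma-\tau)=0$. The \emph{size} of the block is $\tau+\beta-\kappa$. Call a dimension vector $\eta$ \emph{tight} if
\[\beta-\eta\into\beta,\qquad\eta\into\gamma\qquad\text{and}\qquad\eu{\beta-\eta}{\gamma-\eta}=0.\]

\begin{claim}[{\cite[Section~5]{Sc92}}]\label{claim:iota}
The vector $\iota$ is tight. In particular, $(\beta-\iota)\perp(\gamma-\iota)$.
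\end{claim}
\begin{proof}
Let $H_\eta$ be the variety of triples $(M,N,\varphi)$ with $M\in\Rep(\beta)$, $N\in\Rep(\gamma)$ and $\varphi:M\to N$ a homomorphism of rank $\eta$. Fix the linear maps $\varphi_x$. For an arrow $a:x\to y$, the expression $\varphi_yM_a-N_a\varphi_x$ ranges over all maps that send $\ker\varphi_x$ into $\im\varphi_y$. So $H_\eta$ is a vector bundle over a product of varieties of matrices of fixed rank. It is irreducible, of dimension
\[\dim\Rep(\beta)+\dim\Rep(\gamma)+\eu\beta\gamma-\eu{\beta-\eta}{\gamma-\eta}.\]
Now $H_\iota$ dominates $\Rep(\beta)\times\Rep(\gamma)$, with general fiber of dimension $\hom(\beta,\gamma)=\eu\beta\gamma$. Hence $\eu{\beta-\iota}{\gamma-\iota}=0$. The kernel and image of $\varphi$ show that $\beta-\iota\into\beta$ and $\iota\into\gamma$. The last assertion follows from \eqref{eq:ineq}.
\end{proof}

The next claim is the main step.

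\begin{claim}\label{claim:block}
Every tight vector $\eta$ is the size of a block.
\end{claim}
\begin{proof}
Put $\mu=\beta-\eta$. For each of the finitely many $\xi\leq\gamma$ with $\hom(\mu,\xi)=0$, fix $X_\xi\in\Rep(\xi)$ such that $\Hom(A,X_\xi)=0$ for general $A\in\Rep(\mu)$. Having done so, choose a general $M\in\Rep(\beta)$. Then $\Gr_\mu(M)$ is nonempty.

Say that a representation $X$ is \emph{remote} if $\Hom(A,X)=0$ for all $A$ in a dense open subset of $\Gr_\mu(M)$. Each $X_\xi$ is remote, because $M$ is general. Subrepresentations and extensions of remote representations are remote.

Choose $K\subseteq M$ minimal such that $M/K$ is remote. Then
\begin{equation}\label{eq:remote}
\Hom(K,X)=0\qquad\text{for every remote }X.
\end{equation}
Indeed, for any $f:K\to X$, the quotient $M/\ker f$ is an extension of $M/K$ by a subrepresentation of $X$. It is therefore remote, and so $\ker f=K$.

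Let $\kappa=\dim K$. Since $M$ is general, $\kappa\into\beta$. For general $A\in\Gr_\mu(M)$ we have $\Hom(A,M/K)=0$. This shows both that $\hom(\mu,\beta-\kappa)=0$ and that $A\subseteq K$. Put $\tau=\kappa-\mu$, so that $\tau+\beta-\kappa=\eta$. The quotient $M/A$ is a general representation of dimension $\eta$, and it contains $K/A$. Hence $\tau\into\eta\into\gamma$.

By tightness and \eqref{eq:ineq}, we also have $\hom(\mu,\gamma-\eta)=0$. Since
\[\gamma-\tau=(\gamma-\eta)+(\beta-\kappa),\]
taking a direct sum gives $\hom(\mu,\gamma-\tau)=0$. Thus $X_{\gamma-\tau}$ is defined, and \eqref{eq:remote} gives $\Hom(K,X_{\gamma-\tau})=0$. So $(\kappa,\tau)$ is a block.
\end{proof}

\begin{claim}\label{claim:size}
Every block $(\kappa,\tau)$ has size at least $\iota$. Suppose the size equals $\iota$. Then a general $M\in\Rep(\beta)$ has a unique subrepresentation $K$ of dimension $\kappa$, and a general $N\in\Rep(\gamma)$ has a unique subrepresentation $T$ of dimension $\tau$. Moreover, a general $\varphi:M\to N$ induces a surjection $K\to T$ and an injection $M/K\to N/T$.
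\end{claim}
\begin{proof}
For general $(M,N)$, we have $\Hom(K,N/T)=0$ on a dense subset of $\Gr_\kappa(M)\times\Gr_\tau(N)$. Let $\varphi:M\to N$ be general. The condition $\varphi(K)\subseteq T$ is closed, so it holds for \emph{all} $K\in\Gr_\kappa(M)$ and \emph{all} $T\in\Gr_\tau(N)$. Hence
\[\iota=\dim\varphi(M)\leq\dim\varphi(K)+\dim M/K\leq\tau+\beta-\kappa.\]
Equality forces $T=\varphi(K)$ and $K=\varphi^{-1}(T)$. As $K$ and $T$ were chosen independently, both are unique.
\end{proof}

By Claims~\ref{claim:iota}, \ref{claim:block} and~\ref{claim:size},
\begin{equation}\label{eq:least}
\iota\ \text{ is the least tight vector,}
\end{equation}
and there is a block $(\kappa,\tau)$ of size $\iota$. Fix one, and put $\mu=\beta-\iota$, $\nu=\gamma-\iota$ and $\rho=\beta-\kappa$. Then
\[\kappa=\mu+\tau,\qquad\beta=\mu+\tau+\rho,\qquad\gamma=\tau+\rho+\nu.\]

\begin{claim}\label{claim:four}
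Each of $\mu,\tau$ is $\perp$ to each of $\rho,\nu$. The polynomials $D_{\mu,\rho}$, $D_{\tau,\rho}$ and $D_{\tau,\nu}$ have tensor rank one. Finally, $\mu\into\kappa$, $\rho\into\rho+\nu$ and $\kappa\circ(\rho+\nu)=\mu\circ\nu$.
\end{claim}
\begin{proof}
We have $\mu\perp\nu$ by Claim~\ref{claim:iota}, and $\kappa\perp(\rho+\nu)$ by \eqref{eq:ineq}. The uniqueness in Claim~\ref{claim:size} says that $\kappa\perp\rho$ and $\tau\perp(\rho+\nu)$, with
\[\kappa\circ\rho=\tau\circ(\rho+\nu)=1.\]
The vanishing of these four Euler forms gives, in turn, $\eu\kappa\nu=0$, $\eu\tau\nu=0$, $\eu\tau\rho=0$ and $\eu\mu\rho=0$.

In Claim~\ref{claim:size}, uniqueness implies that $K$ and $N/T$ are general representations. The first contains $\ker\varphi$ and the second contains a copy of $M/K$. Hence $\mu\into\kappa$ and $\rho\into\rho+\nu$. We may therefore apply Claim~\ref{claim:det} and \eqref{eq:dsw} to $D_{\kappa,\rho}$ and to $D_{\tau,\rho+\nu}$. We find that the products $D_{\mu,\rho}D_{\tau,\rho}$ and $D_{\tau,\rho}D_{\tau,\nu}$ have tensor rank one. So their factors have tensor rank one. In particular these factors are nonzero, which gives the three remaining relations $\perp$. The last equality follows by applying Claim~\ref{claim:det} and \eqref{eq:dsw} to $D_{\kappa,\rho+\nu}$.
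\end{proof}

Set $\omega=\mu+2\tau$, so that $\alpha-\omega=2\rho+\nu$. By Claim~\ref{claim:four}, $\eu\omega{\alpha-\omega}=0$. Hence $\Gr_\omega(V)$ is finite for general $V\in\Rep(\alpha)$. For $W\in\Gr_\omega(V)$, let
\[Z_W=\{U\in\Gr_\beta(V):\dim(U\cap W)=\kappa\}.\]

\begin{claim}\label{claim:W}
Let $V$ be general. Each $\overline{Z_W}$ is a nonempty union of components of $\Gr_\beta(V)$, and each component lies in exactly one $\overline{Z_W}$. The number of $W$ is $\mu\circ\nu$.
\end{claim}
\begin{proof}
Take a general point $(V,U)$ of $Y(\beta,\gamma)$. Let $K\subseteq U$ and $T\subseteq V/U$ be the unique subrepresentations of dimensions $\kappa$ and $\tau$, and let $\widetilde T$ be the preimage of $T$ in $V$. If $\dim W=\omega=\kappa+\tau$ and $\dim(U\cap W)=\kappa$, then $U\cap W=K$ and $U+W=\widetilde T$. So such $W$ correspond to splittings of
\[0\to U/K\to\widetilde T/K\to T\to0.\]
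The pair $(T,U/K)$ is general and $\tau\perp\rho$. Hence $\Ext(T,U/K)=\Hom(T,U/K)=0$, and there is exactly one splitting. Thus a general point of each component of $\Gr_\beta(V)$ lies in exactly one $Z_W$.

By Claim~\ref{claim:pairs}, the triples $(V,U,W)$ with $U\in Z_W$ form an irreducible variety of dimension
\[\dim\Rep(\alpha)+\eu\beta\gamma+\eu\omega{\alpha-\omega}-\eu\kappa{\gamma-\tau}=\dim\Rep(\alpha)+\eu\beta\gamma.\]
We have just seen that this variety dominates $\Rep(\alpha)$. It therefore dominates $Y(\omega,\alpha-\omega)$, which is irreducible of the same dimension as $\Rep(\alpha)$. So for general $V$, every $Z_W$ is nonempty of pure dimension $\eu\beta\gamma$. This proves the assertions about $\overline{Z_W}$.

For general $V$, the representations $W$ and $V/W$ are general. For $U\in Z_W$, they contain $U\cap W$ and $(U+W)/W$, of dimensions $\kappa$ and $\rho$. Combining this with Claim~\ref{claim:four}, we see that every representation of dimension $\omega$ has a filtration with quotients of dimensions $\mu,\tau,\tau$. Likewise, every representation of dimension $\alpha-\omega$ has one with quotients of dimensions $\rho,\rho,\nu$. In the product given by Claim~\ref{claim:det}, all nine factors but $D_{\mu,\nu}$ are known to have tensor rank one. By \eqref{eq:dsw}, $\omega\circ(\alpha-\omega)=\mu\circ\nu$.
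\end{proof}

It remains to show that $\overline{Z_W}$ is irreducible. Let $Z_1,Z_2$ be components of $\Gr_\beta(V)$ contained in $\overline{Z_W}$, possibly equal. Take a general point $(U,U')$ of $Z_1\times Z_2$, and let $\eta$ be the rank of the natural map $U\to V/U'$. Thus $\dim(U\cap U')=\beta-\eta$.

Since $\dim(Z_1\times Z_2)=2\eu\beta\gamma$ and $V$ is general, Claim~\ref{claim:pairs} gives $\eu{\beta-\eta}{\gamma-\eta}=0$. Each of $U$ and $V/U'$, taken by itself, is a general representation. So the kernel and image of our map show that $\beta-\eta\into\beta$ and $\eta\into\gamma$. Hence $\eta$ is tight, and $\eta\geq\iota$ by \eqref{eq:least}. On the other hand, the map sends $U\cap W$ into $(W+U')/U'$. These have dimensions $\kappa$ and $\tau$, so $\eta\leq\tau+\beta-\kappa=\iota$. Therefore $\eta=\iota$.

Let $\Omega\subseteq\Rep(\alpha)$ be a dense open set over which $Y(\beta,\gamma)$ is smooth. We may assume $V\in\Omega$. Over $\Omega$, the quiver Grassmannians form a locally trivial fibration in the classical topology, and their irreducible components are their connected components. So for triples $(V',U,U')$ with $V'\in\Omega$ and $U,U'\in\Gr_\beta(V')$, the condition that $U$ and $U'$ lie on one component is open and closed. The triples with $\dim(U\cap U')=\beta-\iota$ form a connected set, by Claim~\ref{claim:pairs}. The case $Z_1=Z_2$ shows that the condition holds somewhere on this set. It therefore holds on the whole set, and so $Z_1=Z_2$ in every case. \qed

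\section{The star-shaped quiver}
\label{sec:star}
Consider the quiver with a central vertex $0$ and $s$ arms
\[(i,1)\to(i,2)\to\dots\to(i,n-1)\to0\qquad(1\leq i\leq s).\]
It is convenient to read $(i,n)$ as $0$. Put $\alpha_{(i,j)}=j$, $\beta_{(i,j)}=u^i_1+\dots+u^i_j$ and $\gamma=\alpha-\beta$. In a general $V\in\Rep(\alpha)$ all maps are injective, so $V$ amounts to $s$ general flags $E^i_\bullet$ in $V_0=\C^n$.

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
The pairs $(V,U)$ in which $V$ has injective maps and $U_{(i,j)}=U_0\cap E^i_j$ for all $i,j$ form a nonempty open subset of $Y(\beta,\gamma)$. So for general $V$, such $U$ are dense in $\Gr_\beta(V)$. The map $U\mapsto U_0$ identifies them with $\bigcap_iX^\circ_{u^i}(E^i_\bullet)$, which is smooth and dense in $Z$ by \cite{Kl74}. Thus $Z$ and $\Gr_\beta(V)$ have the same number of components. By Theorem~\ref{thm:main} this number is $\mu\circ\nu$, where $\mu=\beta-\iota$ and $\nu=\gamma-\iota$.

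A general tangent vector at a general point of $Z$ is the central component of a general homomorphism $\varphi:U\to V/U$. The triple $(U,V/U,\varphi)$ is a general point of the irreducible variety $H_\iota$, so the words $\bar u^i$ do not depend on any choices. Let $A=\ker\varphi$ and $C=\coker\varphi$. Every pair of dimensions $(\mu,\nu)$ occurs as kernel and cokernel at some point of $H_\iota$, by taking direct sums. So $(A,C)$ is a general pair, and $\Hom(A,C)=0$.

The maps of $A$ are injective, but those of $C$ need not be. Let $S\subseteq C$ be the subrepresentation with $S_x=\ker(C_x\to C_0)$, and let $\varepsilon=\dim S$. Since $C$ is general, $\varepsilon\into\nu$. Clearly $\Hom(A,S)=0$. The map $d_{A,S}$ is also onto. Indeed, the arrows into the center contribute nothing, as $S_0=0$. Along each arm we can solve the remaining equations one arrow at a time, starting from the far end, as the maps of $A$ are injective. Hence $\mu\perp\varepsilon$.

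The support of $\varepsilon$ is a disjoint union of paths, so $\Rep(\varepsilon)$ has a dense orbit. Therefore $D_{\mu,\varepsilon}$ has tensor rank one. By Claim~\ref{claim:det} and \eqref{eq:dsw}, we get $\mu\perp(\nu-\varepsilon)$ and $\mu\circ\nu=\mu\circ(\nu-\varepsilon)$.

At the vertex $(i,j)$, the vector $\mu$ records the dimension of $E^i_j\cap\ker\varphi_0$, and $\nu-\varepsilon$ records the dimension of the image of $E^i_j$ in $\coker\varphi_0$. Along the $i$th arm, then, $\mu$ increases by one at each kept one of $u^i$, and $\nu-\varepsilon$ increases by one at each kept zero. Both are constant at the deleted letters. A general representation of dimension $\mu+\nu-\varepsilon$ thus consists of $s$ general complete flags in $\C^{n-2m}$, with some steps repeated. By the first paragraph, its subrepresentations of dimension $\mu$ correspond to the points of a general intersection of the Schubert varieties $X_{\bar u^i}$. This intersection is therefore finite and nonempty, with $\mu\circ\nu$ points.
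\end{proof}

\section{Deciding irreducibility}
\label{sec:irreducible}
We return to an arbitrary acyclic quiver, with $\beta\into\alpha=\beta+\gamma$ and $V\in\Rep(\alpha)$ general. Schofield's recursion \cite[Theorem~5.4]{Sc92} decides the relation $\into$ from the Euler form alone. So \eqref{eq:least} determines $\iota$ numerically, with no need to choose general representations. Irreducibility has a description of the same kind.

\begin{proposition}\label{prop:criterion}
The variety $\Gr_\beta(V)$ is irreducible if and only if exactly one dimension vector $\eta$ satisfies $\beta-\eta\into\beta$, $\eta\into\gamma$ and $\eu{\beta-\eta}{\gamma-\eta}=0$.
\end{proposition}
\begin{proof}
Suppose $Z_1\neq Z_2$ are components. As at the end of Section~\ref{sec:proof}, the rank of $U\to V/U'$ is tight for general $(U,U')\in Z_1\times Z_2$. It differs from $\iota$, since pairs of rank $\iota$ lie on one component.

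Conversely, suppose $\Gr_\beta(V)$ is irreducible. Let $(\kappa,\tau)$ be a block of size $\iota$. By Theorem~\ref{thm:main} and Claim~\ref{claim:four}, we have $\kappa\circ(\gamma-\tau)=1$. So $D_{\kappa,\gamma-\tau}$ is a product of a nonzero polynomial $f$ in its first argument and a nonzero polynomial $g$ in its second. Let $\eta$ be tight. Then $H_\eta$ maps onto each of $\Rep(\beta)$ and $\Rep(\gamma)$. So at a general point $(M,N,\varphi)$ of $H_\eta$, each of $M$ and $N$ is general. Their subrepresentations $K$ and $T$ from Claim~\ref{claim:size} then satisfy $f(K)\neq0$ and $g(N/T)\neq0$. Hence $\Hom(K,N/T)=0$ and $\varphi(K)\subseteq T$. This gives $\eta\leq\iota$, and so $\eta=\iota$ by \eqref{eq:least}.
\end{proof}

\begin{corollary}
There is a randomized algorithm that computes $\iota$ and decides whether $\Gr_\beta(V)$ is irreducible, with error probability below $1/3$, in time polynomial in the size of the quiver and in $\sum_x\alpha_x$. In particular, irreducibility of $Z$ can be so decided in time polynomial in $n$ and $s$.
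\end{corollary}
\begin{proof}
Choose integer points $M,N$ at random, and then a random element $\varphi$ of $\ker d_{M,N}$. Where a fixed maximal minor of $d_{M,N}$ is nonzero, Cramer's rule gives a basis of this kernel whose entries have polynomially bounded degree in $(M,N)$. So the pairs $(M,N)$ for which $d_{M,N}$ is not onto, or for which no homomorphism has rank $\iota$, lie in a hypersurface of polynomially bounded degree. For any other pair, the $\varphi$ of rank different from $\iota$ lie in such a hypersurface too. By the Schwartz-Zippel lemma, integers with polynomially many bits yield $\iota$ with high probability.

Put $D=D_{\beta-\iota,\gamma-\iota}$. By Theorem~\ref{thm:main} and \eqref{eq:dsw}, $\Gr_\beta(V)$ is irreducible exactly when $D$ has tensor rank one, that is, when
\[D(A,C)\,D(A',C')=D(A,C')\,D(A',C)\]
holds identically. We test this at one random point.
\end{proof}

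\begin{remark}
We do not settle the problem for flag varieties with more than one step, or in other Lie types. For finite intersections in complete flag varieties of type A, T.~Lam \cite[Theorem~1.6]{La26} recently proved an analogue of \eqref{eq:dsw}. We do not know an analogue of Claim~\ref{claim:block} in that setting.
\end{remark}

\begin{example}\label{ex:lines}
In $\Gr(3,6)$, take $u^1=u^2=010011$ and $u^3=u^4=001101$. Then $Z$ is the curve of those $U$ that meet $E^1_2$ and $E^2_2$ nontrivially, and meet $E^3_4$ and $E^4_4$ in dimension at least two. For general $U\in Z$, let $W$ be the span of $U\cap E^1_2$ and $U\cap E^2_2$. Inside $E^1_2\oplus E^2_2\cong\C^4$, the plane $W$ meets four general planes nontrivially, so there are two choices for $W$. Given $W$, the remaining conditions read
\[W\subset U\subset H,\qquad\text{where }H=(W+E^3_4)\cap(W+E^4_4).\]
As $\dim H=4$, the curve $Z$ consists of two lines.

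Here a tangent vector has kernel $W$ and cokernel $\C^6/H$. So $m=1$, and each $\bar u^i$ is $0101$. Theorem~\ref{thm:schubert} gives $\int_{\Gr(2,4)}\sigma_{0101}^4=2$. \qed
\end{example}

\begin{example}\label{ex:conic}
Again in $\Gr(3,6)$, take $u^1=100110$ and $u^2=u^3=u^4=001011$. The first condition says that $E^1_1\subset U\subset E^1_5$. The others say that the line $\mathbb{P}(U/E^1_1)$ meets three general lines in $\mathbb{P}(E^1_5/E^1_1)$. So $Z$ is one ruling of a smooth quadric surface. It is a conic, and has the same cohomology class as the curve of Example~\ref{ex:lines}. Now $m=2$, so Theorem~\ref{thm:schubert} reduces the count to $\Gr(1,2)$ and gives one component. \qed
\end{example}

\end{document}
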